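\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,parskip,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathscr P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of monotonicity conditions for MFG]{Exchange monotonicity and the classification of uniqueness conditions for Mean Field Games}
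\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which interactions give uniqueness of equilibria in mean field games for all time horizons and initial distributions. We introduce \emph{exchange monotonicity}, a condition on the couplings that contains Lasry--Lions and displacement monotonicity as special cases, covers games satisfying neither, and applies with idiosyncratic and common noise. We then prove two converse theorems. For the quadratic Lagrangian and radial pair interactions, exchange monotonicity is necessary and sufficient for uniqueness under all Brownian noises with individual drifts. It holds exactly when the kernel is convex, or is Lasry--Lions monotone among measures with the same barycenter. If uniqueness is required for all convex Lagrangians, in dimension at least two, then only the two classical conditions remain: a running coupling has this property if and only if it is Lasry--Lions monotone or displacement monotone.
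\end{abstract}

\maketitle

\section{Introduction}

Mean field games, which originate in \cite{LL,HMC}, describe Nash equilibria of differential games with a continuum of small players. On a long time horizon there may be several equilibria \cite{BF,BC}, and the uniqueness theory rests mainly on two hypotheses. One is the Lasry--Lions (LL) monotonicity of \cite{LL}. The other is displacement monotonicity \cite{Ahuja,GMMZ,MM}. Neither implies the other, and they are usually treated by different arguments.

Graber and M\'esz\'aros \cite{GM} asked what else can give \emph{unconditional} uniqueness, that is, uniqueness with no restriction on the horizon or on the initial measure. They found two further conditions for deterministic games, conjectured that other general criteria exist, and left games with noise for later work. Their conditions concern the best response map, so they are checked after the individual control problem has been solved; see \cite{GrMa} for an application. The anti-monotonicity, hidden monotonicity and quasi-monotonicity conditions of \cite{MZ,BM,BHTY} keep the $L^2$ geometry of displacement monotonicity, and offset a defect of the coupling by a property of the Hamiltonian. These works provide sufficient conditions. They leave open the following question:
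\begin{quotation}
What do the interactions that give unconditional uniqueness have in common, and when is a list of monotonicity conditions complete?
\end{quotation}
The answer depends on whether the Lagrangian is fixed. For the quadratic Lagrangian we confirm the conjecture of \cite{GM}: there is a large family of conditions, all instances of one inequality. For criteria that must hold for every convex Lagrangian, we show that the two classical conditions are the complete list.

\subsection*{Our contributions in this paper}

Consider two equilibria driven by the same noise, and let $Z$ be the difference of their states. The LL argument lets a player and her counterpart in the other equilibrium swap trajectories. The displacement argument moves them an infinitesimal step towards each other. More generally, they can move towards each other by an amount $P(Z)$. This is admissible for any noise, and it does not increase their total kinetic energy if $P$ is firmly nonexpansive on $L^2$. The map $P$ may be nonlinear and may depend on the law of $Z$. The resulting condition \eqref{E} is stated directly on the couplings, and Theorem \ref{thm:E} deduces uniqueness from it. It includes an $L^p$ version of displacement monotonicity for every $p\ge2$. It also includes a mixed condition, in which the shapes of the two populations are swapped while their barycenters are displaced.

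In Section \ref{sec:pair} we prove that \eqref{E} is \emph{necessary} for pair interactions $F(x,m)=W*m(x)$ with $W$ radial, and also for even $W$ whose Hessian has a limit at infinity (Theorem \ref{thm:pair}). Uniqueness holds for all horizons and all Brownian noises with individual drifts if and only if $W$ is convex, or is LL monotone among measures with equal barycenters. For instance, the attractive--repulsive kernel $|x|^a/a-|x|^2/2$, $a>2$, is neither LL nor displacement monotone, and it gives uniqueness exactly when $a\le4$.

In Section \ref{sec:two} we let the Lagrangian vary among the smooth, uniformly convex functions of $(x,v)$, a class for which both classical theorems hold. Theorem \ref{thm:two} states that, for $d\ge2$, a running coupling gives uniqueness throughout this class \emph{if and only if it is LL monotone or displacement monotone}. No potential structure or symmetry is assumed, and the noise intensity can be prescribed. If the Lagrangian may depend on a public signal, then the running and final couplings must satisfy the same one of the two conditions.

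Several ideas come from earlier work. The swapping proof of the LL theorem is standard; see \cite[Theorem 6.2]{CDL}. Inequalities under contractions of the difference of two functions are basic in the theory of nonlinear Dirichlet forms \cite{BP,CG}. Linear infinitesimal exchanges correspond to the matrix in the monotonicity condition of Peng and Wu \cite{PW}, and $L^p$ exchanges to the use of accretive operators in second order evolution equations \cite{PR}. Convexity of interaction energies at fixed barycenter was found by Lopes \cite{Lopes} for $|x|^a$, $2\le a\le4$. The use of heavy discounting to make prescribed paths optimal for a convex problem goes back to Boldrin and Montrucchio \cite{BoMo}. To our knowledge, condition \eqref{E} and both converse theorems are new.

The converse theorems have limits. We do not prove that \eqref{E} is necessary for every coupling when the Lagrangian is quadratic. Theorem \ref{thm:pair} uses drifts that differ among players. Theorem \ref{thm:two} uses time dependent Lagrangians, and it leaves the case $d=1$ open.

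\section{The setting}

We write $\sP_r$ for the probability measures on $\R^d$ with $M_r(m):=(\int|x|^rdm)^{1/r}<\infty$, and $\bd_r$ for the Wasserstein distance. We set $\sP_*=\bigcap_r\sP_r$. The space of $\R^d$-valued random variables with all moments finite, on an atomless probability space, is $\mathbb L$. The law of $X$ is $\cL_X$, and $\|y\|$ is the supremum norm of a path $y$. We work with moments of all orders to avoid keeping track of exponents.

Each of the couplings $F$ (running) and $G$ (final) will satisfy one of the following hypotheses, which we state for $F$.
\begin{itemize}
\item[(H1)] For some $q\ge2$, $F:\R^d\times\sP_q\to\R$ is bounded below, $F$ and $D_xF$ are continuous, and $|F|+|D_xF|\le C(1+|x|+M_q(m))^q$.
\item[(H2)] (H1) holds with $q=2$, and $D_xF$ has bounded continuous derivatives $V(x,m)=D_{xx}F(x,m)$ and $K(x,m,y)=D_mD_xF(x,m,y)$.
\end{itemize}
Here $D_m$ is the Wasserstein gradient. Under (H2), $D_xF$ is Lipschitz in $m$ for $\bd_1$. The Lagrangian $L(t,x,v)$ will be either the \emph{quadratic Lagrangian} $|v|^2/2$, or a \emph{convex Lagrangian}. By the latter we mean a smooth function on $[0,T]\times\R^{2d}$ with $C^{-1}I\le D^2_{(x,v)}L\le CI$ for some $C$.

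\subsection{Equilibria with additive noise}

Fix a probability space with a complete filtration $(\cF_t)_{t\le T}$, and a $\sigma$-field $\cF^0$ representing the common noise. We assume the usual compatibility: if $\xi$ is bounded and $\cF_t$-measurable, so is $\E[\xi\mid\cF^0]$. A \emph{noise} is a continuous adapted process $N$ such that $\|N\|$ has all moments. Its value $N_0$ is the initial position. A \emph{control} is a progressively measurable $\alpha$ with $\E\int_0^T|\alpha_t|^rdt<\infty$ for all $r$. Its state, and its cost against a flow of measures $m$, are
\[
X_t=N_t+\int_0^t\alpha_s\,ds,\qquad
\cC(\alpha;m)=\E\Big[\int_0^T\big(L(t,X_t,\alpha_t)+F(X_t,m_t)\big)dt+G(X_T,m_T)\Big].
\]
A minimizer of $\cC(\cdot\,;m)$ is a \emph{best response} to $m$. A control is an \emph{equilibrium} if it is a best response to its own flow $m_t=\cL(X_t\mid\cF^0)$. Deterministic games, including mixed strategies, correspond to $N_t=N_0$, with $\cF^0$ trivial and $\cF_0$ large.

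We call the noise \emph{standard} if $\cF^0$ is trivial and
\[
N_t=\gamma_t+\sigma B_t,
\]
where $\sigma>0$, $B$ is an $(\cF_t)$-Brownian motion, and the path $\gamma$ is $\cF_0$-measurable. Thus $\gamma$ records the initial position of a player and an exogenous drift that she knows in advance.

The following classical facts are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:br}
Let the noise be standard and let $m\in C([0,T];\sP_q)$.
\begin{enumerate}
\item Under {\rm(H1)}, with the quadratic Lagrangian, the best response is unique. Given $\gamma$, the law of $X-\gamma$ is proportional to $e^{-U/\sigma^2}\mathbb W_\sigma$, where $\mathbb W_\sigma$ is the law of $\sigma B$ and $U(y)=\int_0^TF(\gamma_t+y_t,m_t)dt+G(\gamma_T+y_T,m_T)$.
\item Under {\rm(H2)}, with a convex Lagrangian and $\gamma\equiv X_0$, the best response is unique. The moments of $\|\alpha\|$ are bounded when $\sup_tM_2(m_t)$ is bounded. The flow of laws of the optimal state depends continuously on $m$ in $C([0,T];\sP_2)$.
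\end{enumerate}
\end{lemma}

\subsection{A family of monotonicity conditions}

For $X,X'\in\mathbb L$ put $m=\cL_X$, $m'=\cL_{X'}$ and $Z=X-X'$. The two classical conditions require, for all such pairs,
\begin{gather}
\int\big(F(x,m)-F(x,m')\big)\,d(m-m')(x)\ge0,\tag{LL}\label{LL}\\
\E\big[\big(D_xF(X,m)-D_xF(X',m')\big)\cdot Z\big]\ge0.\tag{D}\label{D}
\end{gather}

\begin{definition}[Exchange rule]
An exchange rule is a pair $(J,\theta)$, where $\theta\ge0$ and $J(Z)=j(Z,\cL_Z)$ for a map $j:\R^d\times\sP_*\to\R^d$ with $j(0,\delta_0)=0$, such that for some $C,r\ge1$:
\begin{itemize}
\item[(R1)] $|j(z,\mu)-j(z',\mu')|\le C\big(1+|z|+|z'|+M_r(\mu)+M_r(\mu')\big)^r\big(|z-z'|+\bd_r(\mu,\mu')\big)$;
\item[(R2)] $\E[(J(Z)-J(Z'))\cdot(Z-Z')]\ge\theta\,\E|J(Z)-J(Z')|^2$ for all $Z,Z'\in\mathbb L$;
\item[(R3)] $\big(\E|J(Z)-J(Z')|\big)^2\le C(1+\|Z\|_{L^r}+\|Z'\|_{L^r})^r\,\E[(J(Z)-J(Z'))\cdot(Z-Z')]$ for all $Z,Z'\in\mathbb L$.
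\end{itemize}
\end{definition}

If $\theta>0$, then (R2) says that $\theta J$ is firmly nonexpansive, and (R3) follows from it. Rules with $\theta=0$ describe infinitesimal exchanges. To a rule we attach the quantity
\[
\cM^F_{J,\theta}(X,X')=\int_0^1\E\Big[\big(D_xF(X-s\theta J(Z),m)-D_xF(X'+s\theta J(Z),m')\big)\cdot J(Z)\Big]ds.
\]
Note that
\begin{equation}\label{eq:finite}
\theta\,\cM^F_{J,\theta}(X,X')=\E\big[F(X,m)-F(X-\theta J(Z),m)+F(X',m')-F(X'+\theta J(Z),m')\big].
\end{equation}

\begin{definition}[Exchange monotonicity]
The couplings $F,G$ satisfy \eqref{E} if there are finitely many exchange rules $(J_k,\theta_k)$, such that the maps $J_k$ have no common zero except $Z=0$, and
\begin{equation}\tag{E}\label{E}
\sum_k\cM^F_{J_k,\theta_k}(X,X')\ge0,\qquad \sum_k\cM^G_{J_k,\theta_k}(X,X')\ge0\qquad\forall X,X'\in\mathbb L.
\end{equation}
\end{definition}

With the single rule $J(Z)=Z$, condition \eqref{E} is \eqref{LL} for $\theta=1$, and \eqref{D} for $\theta=0$.

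\section{Exchange monotonicity and uniqueness}

\begin{theorem}\label{thm:E}
Let the Lagrangian be quadratic, and let $F,G$ satisfy {\rm(H1)} and \eqref{E}. Let the horizon, the noise and the common noise be arbitrary. There is at most one equilibrium if all $\theta_k$ vanish, or if best responses are unique. In particular, there is at most one equilibrium for every standard noise.

Without these provisos, the states $X,X'$ of two equilibria still have the following properties, under almost every conditional law given $\cF^0$. First, $J_k(X_t-X'_t)=0$ for all $t$ and all $k$ with $\theta_k=0$. Second, $\sum_k\cM^F_{J_k,\theta_k}(X_t,X_t')=0$ for a.e.\ $t$.
\end{theorem}

\begin{proof}
Let $\alpha,\alpha'$ be equilibria with flows $m,m'$. The noise cancels from $Z=X-X'$, so $Z_0=0$ and $\dot Z=\alpha-\alpha'$. Fix one of the rules, and set $\mu_t=\cL(Z_t\mid\cF^0)$ and $J_t=j(Z_t,\mu_t)$. This process is adapted by compatibility, and $J_0=0$. We have
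\[
\bd_r(\mu_s,\mu_t)\le\int_s^t\E[|\dot Z_u|^r\mid\cF^0]^{1/r}du.
\]
By (R1) and H\"older's inequality, $J$ therefore has absolutely continuous paths and $\dot J$ is a control.

Apply (R2) and (R3) to $(Z_t,Z_s)$ under the conditional law, take expectations, and divide by $(t-s)^2$. For a.e.\ $t$ the difference quotients converge in $L^2$ as $s\to t$. We obtain
\begin{equation}\label{eq:diss}
\delta(t):=\E\big[\dot J_t\cdot\dot Z_t-\theta|\dot J_t|^2\big]\ge0,\qquad (\E|\dot J_t|)^2\le C\,\E[\dot J_t\cdot\dot Z_t].
\end{equation}
For $\theta>0$ define
\[
g=\frac1\theta\Big(\cC(\alpha-\theta\dot J;m)-\cC(\alpha;m)+\cC(\alpha'+\theta\dot J;m')-\cC(\alpha';m')\Big).
\]
For $\theta=0$ let $g$ be the limit of this expression, with $\dot J$ fixed; it exists by (H1). In both cases $g\ge0$, by optimality. Expanding the squares and using \eqref{eq:finite} gives
\begin{equation}\label{eq:identity}
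g+\int_0^T\delta(t)\,dt+\E\Big[\int_0^T\cM^F_{J,\theta}(X_t,X_t')\,dt+\cM^G_{J,\theta}(X_T,X_T')\Big]=0,
\end{equation}
where $\cM$ is computed under the conditional law.

Sum \eqref{eq:identity} over the rules. By \eqref{E}, the sums of the $\cM^F$ and of the $\cM^G$ vanish, and $g=0$ and $\delta=0$ for each rule. If $\theta=0$, then \eqref{eq:diss} gives $\dot J=0$. If $\theta>0$, then $g=0$ shows that $\alpha-\theta\dot J$ is a best response to $m$. So $\dot J=0$ in this case too, when best responses are unique. If $\dot J=0$ for every rule, then all $J_k(Z_t)$ vanish, and hence $Z=0$. The assertion on standard noises follows from Lemma \ref{lem:br}(1).
\end{proof}

Some proviso is needed when $\theta_k>0$, since \eqref{LL} alone does not give uniqueness in deterministic games \cite[Section 3]{GM}.

\subsection{Data satisfying \eqref{E} in $L^p$}

The next hypothesis is of the type called moderate social influence in static games \cite{HS}. Compare \cite[Section 4.3]{GM}, where a similar bound is used for a deterministic game with a final coupling.

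\begin{proposition}\label{prop:Lp}
Let $F$ satisfy {\rm(H2)}. Suppose there are constants $0<a\le b$ and $0\le\kappa<1$, and a function $\lambda(x,m)\in[a,b]$, such that $V(x,m)\ge\lambda(x,m)I$ and $|K(x,m,y)|\le\kappa\lambda(x,m)$. Then $\cM^F_{J,0}\ge0$ for $J(Z)=|Z|^{p-2}Z$, whenever $p\ge2$ and $b\kappa^p\le a(1-\kappa)$.
\end{proposition}

\begin{proof}
For $j(z)=|z|^{p-2}z$ and $w=(|z|+|z'|)^{p-2}$, we have $|j(z)-j(z')|\le Cw|z-z'|$ and $(j(z)-j(z'))\cdot(z-z')\ge cw|z-z'|^2$. So $(J,0)$ is an exchange rule. Put $u=|Z|$ and $\bar u=\E u$, and differentiate $D_xF$ along $X_s=X'+sZ$. This gives
\begin{align*}
\cM^F_{J,0}&\ge\int_0^1\E\big[\lambda(X_s,\cL_{X_s})u^{p-1}(u-\kappa\bar u)\big]ds\\
&\ge a\,\E[u^{p-1}(u-\kappa\bar u)]-b(\kappa\bar u)^p\ge\big(a(1-\kappa)-b\kappa^p\big)\E u^p.\qedhere
\end{align*}
\end{proof}

If $F$ and $G$ are both of this kind, we may take a common large $p$, and the equilibrium is unique for every noise. Such couplings need not satisfy \eqref{LL} or \eqref{D}. Write $x=(x_1,x')$ and take
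\[
F(x,m)=f\Big(x_1-\frac34\int y_1\,dm(y)\Big)+5|x'|^2,
\]
where $1\le f''\le10$ and both values are attained. Proposition \ref{prop:Lp} applies with $\lambda=f''$. Place two atoms of mass $1/2$ so that $f''$ equals $1$ and $10$ there, and displace them by $3\epsilon e_1$ and $\epsilon e_1$. To leading order, the left sides of \eqref{LL} and \eqref{D} are $-\frac{39}4\epsilon^2$ and $-\frac14\epsilon^2$.

\subsection{Data satisfying \eqref{E} without convexity}

By a \emph{kernel} we mean an even function $W\in C^2(\R^d)$ that is bounded below and whose Hessian has polynomial growth. The coupling $F(x,m)=W*m(x)$ then satisfies (H1). Consider the condition
\begin{equation}\tag{B}\label{B}
\iint W(x-y)\,d(m-m')(x)\,d(m-m')(y)\ge0\quad\text{for all $m,m'\in\sP_*$ with the same barycenter.}
\end{equation}

\begin{proposition}\label{prop:B}
If $W$ is convex, then $F=W*m$ satisfies \eqref{D}. If $W$ satisfies \eqref{B}, then $F$ satisfies \eqref{E} with the two rules $(Z-\E Z,1)$ and $(\E Z,0)$.
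\end{proposition}

\begin{proof}
Let tildes denote independent copies. Since $DW$ is odd, the left side of \eqref{D} equals
\[
\tfrac12\E\big[(DW(X-\tilde X)-DW(X'-\tilde X'))\cdot(Z-\tilde Z)\big].
\]
This proves the first claim.

The two maps in the second claim are complementary orthogonal projections, so they give exchange rules with no common zero except $0$. For the rule $(\E Z,0)$ we have $\cM^F=0$, because $\iint DW(x-y)\,dm\,dm=0$ for every $m$. For the other rule, let $m''$ be the law of $X'+\E Z$, which has the same barycenter as $m$. By \eqref{eq:finite} and translation invariance,
\[
\cM^F=\E\big[F(X,m)-F(X'+\E Z,m)+F(X'+\E Z,m'')-F(X,m'')\big].
\]
This is the left side of \eqref{B} for the pair $m,m''$.
\end{proof}

\section{For pair interactions, uniqueness implies \eqref{E}}\label{sec:pair}

\begin{theorem}\label{thm:pair}
Let $W$ be a kernel that is radial, or whose Hessian has a finite limit as $|x|\to\infty$. Consider the game with the quadratic Lagrangian, $F=W*m$ and $G=0$. The following are equivalent.
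\begin{itemize}
\item[(i)] There is at most one equilibrium for every horizon and every standard noise.
\item[(ii)] Condition \eqref{E} holds.
\item[(iii)] $W$ is convex, or $W$ satisfies \eqref{B}.
\end{itemize}
\end{theorem}

For $d=1$ this covers all kernels. For $d\ge2$ some extra hypothesis is needed. For example, $W(x)=x_1^6+e^{-x_2^2}$ satisfies \eqref{E}, by Proposition \ref{prop:B} applied in each coordinate, but it does not satisfy (iii).

We have already shown that (iii)$\Rightarrow$(ii)$\Rightarrow$(i). In the rest of this section we assume $W\ge0$, which is no loss of generality. The proof of (i)$\Rightarrow$(iii) has three parts. First, uniqueness forces certain limiting energies to have a minimizer in which every class of players has zero mean displacement. Second, if $W$ is not convex, players of the same class must split between different paths. Third, if \eqref{B} fails as well, sorting these paths among the classes lowers the energy.

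\subsection{Uniqueness implies the existence of centered minimizers}

Let $I$ be a finite set of classes, each of mass $p=1/|I|$. Let $\Gamma$ be the space of continuous paths $y:[0,T]\to\R^d$ with $y_0=0$. A \emph{schedule} is a family $(\pi_t)_{t\le T}$ of finitely supported probability measures on $(\R^d)^I$, piecewise constant in $t$, and invariant under $\xi\mapsto-\xi$. It defines kernels
\[
W_{ij}(t,y)=\int W(\xi_i-\xi_j+y)\,d\pi_t(\xi),
\]
which are even in $y$ and symmetric in $i,j$. For $\eta=(\eta_i)\in\sP(\Gamma)^I$ put
\[
\Phi(\eta)=\frac p2\sum_i\int\|\dot y\|_{L^2}^2\,d\eta_i(y)+\frac{p^2}2\sum_{i,j}\iiint W_{ij}(t,y_t-y_t')\,dt\,d\eta_i(y)\,d\eta_j(y').
\]
This functional is lower semicontinuous with compact sublevel sets, so it has minimizers. If $\eta$ is one, define
\[
A_i(y)=\frac12\|\dot y\|_{L^2}^2+p\sum_j\iint W_{ij}(t,y_t-y'_t)\,dt\,d\eta_j(y').
\]
Replacing $\eta_i$ by $(1-\epsilon)\eta_i+\epsilon\delta_y$ shows that $A_i(y)\ge\int A_i\,d\eta_i$ for every $y$. Also $p\int A_i\,d\eta_i\le2\min\Phi$. Hence
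\begin{equation}\label{eq:support}
\text{$\eta_i$-a.e.\ $y$ minimizes $A_i$ and satisfies } \|\dot y\|_{L^2}^2\le\frac4p\min\Phi .
\end{equation}

\begin{lemma}\label{lem:center}
If {\rm(i)} holds, then for every schedule $\Phi$ has a minimizer with $\int y_t\,d\eta_i(y)=0$ for all $i$ and $t$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} For $\sigma>0$ and smooth paths $\gamma=(\gamma_i)_{i\in I}$, let
\[
\Phi^\gamma_\sigma(\eta)=p\sigma^2\sum_i\Ent(\eta_i|\mathbb W_\sigma)+\frac{p^2}2\sum_{i,j}\iiint W(\gamma_i(t)-\gamma_j(t)+y_t-y_t')\,dt\,d\eta_i(y)\,d\eta_j(y'),
\]
where $\Ent$ is the relative entropy. We claim that $\Phi^\gamma_\sigma$ has exactly one minimizer.

Existence follows from compactness of the sublevel sets. Given a minimizer $\eta$, let
\[
U_i(y)=p\sum_j\iint W(\gamma_i-\gamma_j+y_t-y_t')\,dt\,d\eta_j(y')\in[0,\infty].
\]
This function is $\eta_i$-integrable, so the probability $\hat\eta_i$ proportional to $e^{-U_i/\sigma^2}\mathbb W_\sigma$ is well defined. It has bounded density, and it is the unique minimizer of $\nu\mapsto\sigma^2\Ent(\nu|\mathbb W_\sigma)+\int U_i\,d\nu$. Replacing $\eta_i$ by $(1-\epsilon)\eta_i+\epsilon\hat\eta_i$ and using the convexity of the entropy gives $\eta_i=\hat\eta_i$. In particular $\eta_i$ has all moments. By Lemma \ref{lem:br}(1), $\eta$ is the family of laws of $X-\gamma_i$ in an equilibrium of the game where class $i$ has noise $\gamma_i+\sigma B$. The claim now follows from (i).

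\textbf{Step 2.} We use F\"ollmer's theorem \cite{Fol}: if $\Ent(\nu|\mathbb W_\sigma)<\infty$, then under $\nu$,
\begin{equation}\label{eq:follmer}
y_t=\int_0^t\beta_s\,ds+\sigma B_t,\qquad\sigma^2\Ent(\nu|\mathbb W_\sigma)=\frac12\E\int_0^T|\beta_t|^2dt,
\end{equation}
for a Brownian motion $B$ and an adapted process $\beta$. For smooth $g=(g_i)$ put
\[
\ell_g(\eta)=p\sum_i\iint g_i(t)\cdot y_t\,dt\,d\eta_i(y).
\]
Let $\ddot h_i=g_i$ and $h_i(0)=\dot h_i(T)=0$, and let $\eta_i'$ be the image of $\eta_i$ under $y\mapsto y-h_i$. The Cameron--Martin formula and an integration by parts give
\[
\Phi_\sigma^{\gamma+h}(\eta')=\Phi_\sigma^\gamma(\eta)+\ell_g(\eta)+\text{const}.
\]
Thus $\Phi^\gamma_\sigma+\ell_g$ also has exactly one minimizer.

Take linearly independent smooth functions $g^1,g^2,\dots$ with dense span in $L^2(0,T;(\R^d)^I)$. For $b\in\R^k$ define
\[
\varphi(b)=\min\{\Phi^\gamma_\sigma(\eta):\ \ell_{g^l}(\eta)=b_l,\ 1\le l\le k\}.
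\]
By \eqref{eq:follmer}, second moments are bounded on the sublevel sets of $\Phi^\gamma_\sigma$, so each $\ell_g$ is continuous there. It follows that $\varphi$ is lower semicontinuous, that the minimum is attained, and that $\varphi(b)\ge c|b|^2$. Translates of $\mathbb W_\sigma$ show that $\varphi$ is finite.

We have seen that every linear perturbation of $\varphi$ has a unique minimizer. This implies that $\varphi$ is convex. Indeed, given $b$, choose $\xi\in\partial\varphi^{**}(b)$. Then $b$ minimizes $\varphi^{**}-\langle\xi,\cdot\rangle$. Since $\varphi$ is superlinear, the minimizers of this function form the convex hull of those of $\varphi-\langle\xi,\cdot\rangle$, which is one point. Hence $\varphi(b)=\varphi^{**}(b)$.

\textbf{Step 3.} Let $\sigma_k\to0$. Choose uniformly bounded smooth paths $\gamma^k$ that cycle through the support of $\pi_t$ with period $1/k$, spending the proportions of time given by $\pi_t$, except on a set of vanishing measure. Then
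\[
\int_0^TW(\gamma^k_i-\gamma^k_j+y_t)\,dt\longrightarrow\int_0^TW_{ij}(t,y_t)\,dt
\]
uniformly on compact subsets of $\Gamma$. Write $\Phi_k=\Phi^{\gamma^k}_{\sigma_k}$.

Let $\eta$ minimize $\Phi$. Its reflection $\check\eta$ under $y\mapsto-y$ is a minimizer too. Convolve each component with $\mathbb W_{\sigma_k}$. This does not change $\ell_g$. By convexity of the entropy, the entropy term of $\Phi_k$ is at most the kinetic term of $\Phi$. The interaction terms converge, by \eqref{eq:support} and polynomial growth. So both convolved families have $\Phi_k\le\min\Phi+o(1)$.

Since $\ell_g(\check\eta)=-\ell_g(\eta)$, the convexity in Step 2 provides $\eta^k$ with
\[
\Phi_k(\eta^k)\le\min\Phi+o(1),\qquad\ell_{g^l}(\eta^k)=0\quad(l\le k).
\]
By \eqref{eq:follmer}, the sequence $\eta^k$ is tight with bounded second moments, and the kinetic term of a limit point is at most the lower limit of the entropy terms. The interaction terms obey the same inequality, by Fatou's lemma. Thus any limit point minimizes $\Phi$ and is annihilated by every $\ell_{g^l}$.
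\end{proof}

\subsection{Without convexity, uniqueness implies negative definiteness}

Recall that an even function $\psi$ is \emph{conditionally negative definite} if $\iint\psi(x-y)\,d\nu(x)\,d\nu(y)\le0$ for all finitely supported signed measures $\nu$ of total mass zero.

\begin{proposition}\label{prop:cnd}
Let $W$ be any kernel that is not convex. If {\rm(i)} holds, there is a symmetric matrix $S\ge0$, $S\ne0$, such that $\tr(SD^2W)$ is conditionally negative definite.
\end{proposition}

\begin{proof}
For $\nu$ as above, let $Q(\nu)=\iint D^2W(x-y)\,d\nu(x)\,d\nu(y)$. Finite sums of these matrices form a convex cone. If this cone contains no positive definite matrix, we obtain $S$ by separating it from the open cone of positive definite matrices.

Suppose instead that a finite sum $\sum_sQ(\nu_s)$ is positive definite. By rational approximation, scaling, and insertion of cancelling pairs of atoms, we may assume that
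\[
\nu_s=\sum_{l\in\mathbb Z/2n\mathbb Z}(-1)^l\delta_{x^s_l}
\]
with a common $n$. Since $W$ is continuous and not convex, there are $x_*,w$ with $W(x_*+w)+W(x_*-w)<2W(x_*)$.

\textbf{Step 1.} Take $I=\{0,1\}\times\mathbb Z/2n\mathbb Z$ and $0<\tau\le1<T$. We define a schedule by letting the sign, the index $s$, and the shift $u\in\mathbb Z/2n\mathbb Z$ be independent and uniform in
\[
\xi_{(c,l)}=\pm x^s_{l+u}\quad(t<\tau),\qquad\xi_{(c,l)}=\pm c\,x_*\quad(t\ge\tau).
\]
So the kernel between $(c,l)$ and $(c',l')$ depends only on $l,l'$ before time $\tau$, and only on $c,c'$ afterwards.

Let $\Phi_0$ be the energy when all players use the zero path. Now let the classes with $c=1$ move to $w$ linearly during $[0,1]$ and stay there. The energy is then at most
\[
\Phi_0+C-\tfrac18(T-1)\big(2W(x_*)-W(x_*+w)-W(x_*-w)\big),
\]
with $C$ independent of $T$ and $\tau$. Fix $T$ so large that $\min\Phi\le\Phi_0-1$ for every $\tau$. All constants below are independent of $\tau$.

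\textbf{Step 2.} Let $\eta$ be the minimizer given by Lemma \ref{lem:center}, and put $\rho=p\sum_i\eta_i$. By \eqref{eq:support}, the paths are uniformly bounded, and $\eta_i$-a.e.\ path solves
\[
\ddot y_t=p\sum_j\int DW_{ij}(t,y_t-y_t')\,d\eta_j(y'),\qquad y_0=0,\quad\dot y_T=0.
\]
Hence $|\dot y_0|\le C_0$ and $|y_t-t\dot y_0|\le C_0t^2$.

Since $DW_{ij}(t,0)=0$, we also have $\int|\ddot y_t|\,d\rho\le C\int|y_t|\,d\rho$. Gronwall's lemma gives $\int|y_t|\,d\rho\le C\int|\dot y_0|\,d\rho$ on $[0,T]$. Therefore
\[
\Phi_0-1\ge\Phi(\eta)\ge\Phi_0-C\int|\dot y_0|\,d\rho.
\]
So the matrix $\Sigma=\int\dot y_0\otimes\dot y_0\,d\rho$ has a unit eigenvector $e$ with $|\Sigma e|\ge c_0>0$.

\textbf{Step 3.} Let $\rho_c$ be the average of $\eta_{(c,l)}$ over $l$, and let $\phi(y)=e\cdot\dot y_0/C_0$. We have $|\phi|\le1$, and $\int\phi\,d\rho_c=0$ because $\eta$ is centered. Thus
\[
\eta'_{(c,l)}=\big(1+(-1)^l\phi\big)\rho_c
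\]
are probability measures, with the same averages $\rho_c$. The families $\eta$ and $\eta'$ therefore have the same kinetic energy, and the same interaction energy on $[\tau,T]$.

For $t<\tau$ let $H_{ll'}$ be the Hessian at $0$ of the kernel between $(c,l)$ and $(c',l')$. It is the average of $D^2W(x^s_{l+u}-x^s_{l'+u})$ over $s,u$. Consequently $\bar H=\frac1{2n}\sum_{l'}H_{ll'}$ does not depend on $l$, and the matrix
\[
\bar Q=\frac1{4n^2}\sum_{l,l'}(-1)^{l+l'}H_{ll'}
\]
is a positive multiple of $\sum_sQ(\nu_s)$. Since $|y_t|\le Ct$, Taylor's formula shows that the interaction energy at time $t$, for either family, is
\[
\text{const}+\frac12\int y_t\cdot\bar Hy_t\,d\rho-\frac{p^2}2\sum_{i=(c,l),\ j=(c',l')}b_i(t)\cdot H_{ll'}b_j(t)+o(t^2).
\]
Here $b_i(t)$ is the mean of $y_t$ in class $i$, and the remainder is uniform in $\tau$.

For $\eta$ all the $b_i$ vanish. For $\eta'$, the average of $b_{(c,l)}(t)$ over $c$ is $(-1)^l\big(t\Sigma e/C_0+O(t^2)\big)$. It follows that
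\[
\Phi(\eta')-\Phi(\eta)=-\frac{\tau^3}{6C_0^2}\,\Sigma e\cdot\bar Q\,\Sigma e+o(\tau^3).
\]
This is negative for small $\tau$, which contradicts the minimality of $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pair}}

Assume (i), and assume that $W$ is not convex. Take $S$ from Proposition \ref{prop:cnd}. Let $\mu=m-m'$, with $m,m'$ as in \eqref{B}.

\emph{Radial kernels.} Averaging $S$ over the orthogonal group shows that $\Delta W$ is conditionally negative definite. The L\'evy--Khinchin formula \cite[\S18]{BeFo} and a further average give
\[
\Delta W(x)=\Delta W(0)+s|x|^2+\int_{\R^d\setminus\{0\}}\big(1-\cos(k\cdot x)\big)\,d\Lambda(k).
\]
Here $s\ge0$, and $\Lambda$ is a rotation invariant positive measure that integrates $\min(1,|k|^2)$. Hence
\[
W(x)=W(0)+\frac{\Delta W(0)}{2d}|x|^2+\frac{s|x|^4}{4(d+2)}+\int\frac{\cos(k\cdot x)-1+\frac12(k\cdot x)^2}{|k|^2}\,d\Lambda(k),
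\]
because the difference of the two sides is radial, harmonic, and zero at the origin. The last integrand lies between $0$ and $\min(|k|^2|x|^4,|x|^2)$, so Fubini's theorem applies. Since $\mu$ annihilates affine functions, we obtain
\begin{equation}\label{eq:LK}
\iint W(x-y)\,d\mu\,d\mu=\frac{s}{2(d+2)}\Big[\Big(\int|x|^2d\mu\Big)^2+2\Big|\int x\otimes x\,d\mu\Big|^2\Big]+\int\frac{|\hat\mu(k)|^2}{|k|^2}\,d\Lambda(k)\ge0.
\end{equation}

\emph{Kernels with $D^2W\to M$ at infinity.} Put $W_0=W-\frac12x\cdot Mx$ and $A=-D^2W_0$. For a finite vector measure $\xi$, let
\[
\mathcal Q(\xi)=\iint d\xi(x)\cdot A(x-y)\,d\xi(y).
\]
Take $X,X'$ with laws $m,m'$, and set $Z=X-X'$ and $\xi=\int_0^1\E[Z\delta_{X'+rZ}]\,dr$. Then $\mu=-\operatorname{div}\xi$, and the left side of \eqref{B} equals $\mathcal Q(\xi)$. It suffices to show that $\mathcal Q\ge0$. Since $A$ is bounded and continuous, we may assume that $\hat\xi\in C_c^\infty$.

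If $\hat\xi$ vanishes near $\ker S$, define a real Schwartz function $\nu$ of mean zero by $\hat\nu=ik\cdot\hat\xi/\sqrt{k\cdot Sk}$. Then
\[
\mathcal Q(\xi)=(2\pi)^{-d}\langle\hat W_0,|k\cdot\hat\xi|^2\rangle=\iint\tr(SA)(x-y)\,\nu(x)\nu(y)\,dx\,dy\ge0.
\]
In general, choose $e\ne0$ in the range of $S$, and an even $\chi\in C^\infty_c(\R)$ equal to $1$ near $0$. Let $\phi_R$ be the measure on the line $\R e$ with Fourier transform $\chi(Rk\cdot e)$. The preceding case applies to $\xi-\xi*\phi_R$. As $R\to\infty$, the total variation of $\phi_R$ is constant, its density tends to zero uniformly, and $A$ vanishes at infinity. So $A*\phi_R\to0$ uniformly, and $\mathcal Q(\xi)=\lim\mathcal Q(\xi-\xi*\phi_R)\ge0$. \qed

\begin{corollary}
Let $W(x)=|x|^a/a-|x|^b/b$ with $a>b\ge2$. Property {\rm(i)} holds if and only if $b=2$ and $a\le4$. If $b=2$ and $a<4$, all equilibria have the same flow for every noise, including zero noise and arbitrary common noise.
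\end{corollary}

\begin{proof}
The kernel is not convex. By the proof above, (i) holds if and only if
\[
\Delta W=(a+d-2)|x|^{a-2}-(b+d-2)|x|^{b-2}
\]
is conditionally negative definite. For $b>2$ this fails, since $\Delta W(x)<\Delta W(0)$ for small $x\neq0$. For $b=2$ we use Schoenberg's theorem: $|x|^r$, $r>0$, is conditionally negative definite exactly when $r\le2$.

If $b=2$ and $a<4$, then $\Lambda$ is a positive multiple of $|k|^{2-a-d}dk$. So \eqref{eq:LK} is strict unless $\mu=0$. By the last part of Theorem \ref{thm:E}, two equilibrium flows have the same barycenter and give equality in \eqref{B} for a.e.\ $t$. They therefore coincide.
\end{proof}

None of these kernels satisfies \eqref{D}, which forces convexity. None satisfies \eqref{LL}, which forces $W\le W(0)$.

\section{Uniqueness for all convex Lagrangians implies \eqref{LL} or \eqref{D}}\label{sec:two}

In this section the noise is $N_t=X_0+\sigma B_t$, with no drift, and all players have the same Lagrangian. A \emph{public signal} is a random variable with finitely many values, independent of $(X_0,B)$, that is revealed at time $T/2$ and generates $\cF^0$. When a signal is present we use the natural filtration. The Lagrangian may then depend on the signal for $t>T/2$.

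\begin{theorem}\label{thm:two}
Let $d\ge2$, and let $F,G$ satisfy {\rm(H2)}.
\begin{enumerate}
\item Let $G=0$, and fix $\sigma>0$. There is at most one equilibrium for every $T$, every $X_0$ and every convex Lagrangian if and only if $F$ satisfies \eqref{LL} or \eqref{D}.
\item There is at most one equilibrium for every $T$, $\sigma>0$, $X_0$ and every convex Lagrangian depending on a public signal if and only if $F$ and $G$ both satisfy \eqref{LL}, or both satisfy \eqref{D}.
\end{enumerate}
When the condition fails, there is a game with two distinct equilibrium flows in which $X_0$ takes finitely many values.
\end{theorem}

The sufficiency is classical. Under \eqref{LL}, swap two equilibria. The Lagrangian terms cancel, so each is a best response to the flow of the other, and Lemma \ref{lem:br}(2) applies. Under \eqref{D}, subtract the first order conditions in the direction $\alpha-\alpha'$, and use the uniform convexity of $L$. We turn to the necessity.

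\subsection{Failure of both conditions produces a single obstruction}

A \emph{configuration} consists of $n\ge1$ points $\bx=(x_1,\dots,x_n)$ and $n$ vectors $\bz=(z_1,\dots,z_n)$ in $\R^d$. With $m_\bx=\frac1n\sum_i\delta_{x_i}$, define
\[
a_i=z_i\cdot V(x_i,m_\bx)z_i,\qquad k_i=\frac1n\sum_jz_i\cdot K(x_i,m_\bx,x_j)z_j,\qquad a=\frac1n\sum_ia_i,\qquad k=\frac1n\sum_ik_i.
\]

\begin{lemma}\label{lem:alg}
If $F$ satisfies neither \eqref{LL} nor \eqref{D}, there are finitely many configurations $(\bx^s,\bz^s)$ with
\begin{equation}\label{eq:obstruction}
\sum_sk(\bx^s,\bz^s)<0,\qquad\sum_s(k+a)(\bx^s,\bz^s)<0.
\end{equation}
They can be chosen with a common $n$, with distinct points in each $\bx^s$, and with all $z^s_i\neq0$.
\end{lemma}

\begin{proof}
Finite sums of the vectors $(k,k+a)$ form a convex cone in $\R^2$. Suppose it misses the open negative quadrant. By separation, there is $c\in[0,1]$ such that $k+ca\ge0$ for every configuration. We now use the differential forms of \eqref{LL} and \eqref{D}; compare \cite[Remark 2.4]{GMMZ}.

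Suppose $c=0$. To a given measure add atoms of small total mass that carry large vectors. By continuity of $K$, we get $\iint d\xi(x)\cdot K(x,m,y)\,d\xi(y)\ge0$ for every $m$ and every finite vector measure $\xi$. The left side of \eqref{LL} equals
\[
\int_0^1\iint d\xi(x)\cdot K\big(x,sm+(1-s)m',y\big)\,d\xi(y)\,ds,\qquad\xi=\int_0^1\E[Z\delta_{X'+rZ}]\,dr.
\]
So \eqref{LL} holds.

Suppose $c>0$. Take $x_1=x$, $z_1=z$, and $z_i=0$ for $i>1$, and let $m_\bx\to m$ as $n\to\infty$. Then $n(k+ca)\to c\,z\cdot V(x,m)z$, so $V\ge0$. It follows that $k+a\ge k+ca\ge0$. Integrating along segments gives \eqref{D} for pairs with an empirical joint law, and then for all pairs by density.

Both cases are excluded, so \eqref{eq:obstruction} holds. We obtain a common $n$ by repeating points, and the remaining properties by a small perturbation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}(1)}

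We first work with $T=1$ and small $\sigma$. We will build a convex Lagrangian under which each player effectively chooses one number $c\in[-\delta,\delta]$. The inequalities \eqref{eq:obstruction} will make both endpoints self-enforcing.

\textbf{Step 1.} \emph{Every player sees the obstruction.} Divide $[0,1]$ into equal intervals indexed by the pairs $(s,u)$, $u\in\mathbb Z/n\mathbb Z$. On the interval $(s,u)$, assign to player $i$ the point $x^s_{i+u}$ and the vector $z^s_{i+u}$. The time integrals of $k_i$ and $k_i+a_i$ are then negative for every $i$.

Since $d\ge2$, the set of $n$-tuples of distinct points is connected, and so is $\R^d\setminus\{0\}$. We can therefore modify these step functions on short time intervals to obtain smooth paths $\bx(t)$ and $\boldsymbol\zeta(t)$ with the following properties. The number $\varrho=\min_{t,\,i\ne j}|x_i(t)-x_j(t)|$ is positive. Each $\zeta_i$ vanishes at $t=0$ and nowhere else. Finally,
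\begin{equation}\label{eq:neg}
\bar k_i<0,\qquad\bar k_i+\bar a_i<0\qquad\text{for all }i,
\end{equation}
where $\bar k_i,\bar a_i$ are the time integrals of $k_i,a_i$ along $(\bx(t),\boldsymbol\zeta(t))$.

\textbf{Step 2.} \emph{Two self-enforcing choices.} Put $x_i^\pm=x_i\pm\delta\zeta_i$, $\bar m_t=m_{\bx(t)}$ and $m^\pm_t=m_{\bx^\pm(t)}$. For a flow $m$ and a path $z\in H^1$ with $z(0)=0$, let
\[
\Theta_i(z;m)=\int_0^1\big(F(x_i+z,m_t)-F(x_i,m_t)-D_xF(x_i,\bar m_t)\cdot z\big)\,dt.
\]
Uniformly for $|c|\le\delta$, we have $\frac d{dc}\Theta_i(c\zeta_i;m^\pm)=c\bar a_i\pm\delta\bar k_i+o(\delta)$. Therefore
\[
\Theta_i(c\zeta_i;m^\pm)-\Theta_i(\pm\delta\zeta_i;m^\pm)=\delta|c\mp\delta|\Big(-\bar k_i-\frac{\delta\pm c}{2\delta}\,\bar a_i+o(1)\Big).
\]
By \eqref{eq:neg}, the last factor has a positive lower bound for small $\delta$. Fix such a $\delta$, with $\delta\|\zeta_i\|\le\varrho/4$ for all $i$. Then $m^+\ne m^-$.

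Since $D_xF$ is Lipschitz in the measure, there are $r,c_0>0$ such that the convex sets
\[
\mathcal U^\pm=\Big\{m\in C([0,1];\sP_2):\ \sup_t\bd_2(m_t,m_t^\pm)\le r\Big\}
\]
are disjoint, and
\begin{equation}\label{eq:segment}
\Theta_i(c\zeta_i;m)-\Theta_i(\pm\delta\zeta_i;m)\ge c_0\|c\zeta_i\mp\delta\zeta_i\|^2\qquad(|c|\le\delta,\ m\in\mathcal U^\pm).
\end{equation}
Set $\epsilon=c_0r^2/16$.

\textbf{Step 3.} \emph{A convex penalty.} Let $S_i(t)\subset\R^{2d}$ be the segment $\{c(\zeta_i(t),\dot\zeta_i(t)):|c|\le\delta\}$, and define
\[
\Pi_i(z)=\int_0^1\dist\big((z,\dot z),S_i(t)\big)^2dt.
\]
This functional is weakly lower semicontinuous on $H^1$, and $\|z\|_{H^1}^2\le C(1+\Pi_i(z))$. If $\Pi_i(z)=0$, then $z=c(t)\zeta_i$ and $\dot z=c(t)\dot\zeta_i$. So $\dot c\,\zeta_i=0$, and $c$ is a constant in $[-\delta,\delta]$.

We claim that for large $\kappa$, all $z$, and all $m\in\mathcal U^\pm$,
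\begin{equation}\label{eq:penalty}
\kappa\Pi_i(z)+\Theta_i(z;m)-\Theta_i(\pm\delta\zeta_i;m)\ge c_0\|z\mp\delta\zeta_i\|^2+\Pi_i(z)-\epsilon.
\end{equation}
The functions $\Theta_i(\cdot\,;m)$ are Lipschitz for $\|\cdot\|$ on bounded sets, uniformly in $m$. So by \eqref{eq:segment}, the claim holds for $\kappa\ge1$ on some $\|\cdot\|$-neighborhood of $\{\Pi_i=0\}$. Outside that neighborhood, $\Pi_i$ has a positive lower bound, by the compact embedding of $H^1$ into $C^0$. All the terms without $\kappa$ are bounded by $C(1+\Pi_i)$. This proves the claim, and we fix $\kappa$.

\textbf{Step 4.} \emph{One Lagrangian for all players.} For a large constant $A$, put
\[
\lambda(t)=e^{A(1-t)}-1,\qquad\phi_i(t,x)=x_i(t)\cdot x-\tfrac12|x_i(t)|^2,
\]
and
\[
\ell_i(t,x,v)=-(\partial_t+v\cdot D_x)(\lambda\phi_i)-D_xF(x_i,\bar m_t)\cdot(x-x_i)+\kappa\dist\big((x-x_i,v-\dot x_i),S_i(t)\big)^2.
\]
The first two terms are affine in $(x,v)$, so $\ell_i$ is convex. Since $\lambda(1)=0$, the first term has the same integral along all paths starting from $x_i(0)$. Thus the action of $x_i+z$ for the cost $\ell_i+F$ is $\kappa\Pi_i(z)+\Theta_i(z;m)$, plus a constant independent of $z$.

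On the curves $x_i^\pm$, and for $j\ne i$, we have
\[
\phi_i-\phi_j=\tfrac12\big(|x-x_j|^2-|x-x_i|^2\big)\ge\varrho^2/4.
\]
Also $-\dot\lambda=A(\lambda+1)$. Hence, along $(x_i^\pm,\dot x_i^\pm)$,
\[
\ell_i-\ell_j\ge(\lambda+1)\big(A\varrho^2/4-C\big),
\]
with $C$ independent of $A$. Fix $A$ so that the right side is positive.

Next let $\ell_0=2\kappa(|x|^2+|v|^2)-R$, with $R$ so large that $\ell_0\le\ell_i$ along $(x_i^\pm,\dot x_i^\pm)$ for each $i$. The function $L_0=\max(\ell_0,\ell_1,\dots,\ell_n)$ is continuous, convex in $(x,v)$, and equal to $\ell_0$ outside a compact set. It satisfies $L_0\ge\ell_i$ everywhere, with equality along $(x_i^\pm,\dot x_i^\pm)$.

Mollify $L_0$ in all variables, and add a small multiple of $|x|^2+|v|^2$. We obtain a convex Lagrangian $L$ with $|L-L_0|\le\epsilon'(1+|x|^2+|v|^2)$, where $\epsilon'$ is as small as we wish. Let $\mathcal A_i(z;m)$ be the action of $x_i+z$ for the cost $L+F$. For small $\epsilon'$, \eqref{eq:penalty} yields
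\begin{equation}\label{eq:trap}
\mathcal A_i(z;m)-\mathcal A_i(\pm\delta\zeta_i;m)\ge c_0\|z\mp\delta\zeta_i\|^2+\tfrac12\Pi_i(z)-2\epsilon\qquad(m\in\mathcal U^\pm).
\end{equation}

\textbf{Step 5.} \emph{Two equilibria.} Let $X_0$ be uniform on the points $x_i(0)$, let $\sigma\le1$, and let $m\in\mathcal U^\pm$. The state of a player starting from $x_i(0)$ is $x_i+z+\sigma B$, where $z_t=\int_0^t(\alpha-\dot x_i)\,ds$. Since $DL$ and $D_xF$ have linear growth, her realized cost differs from $\mathcal A_i(z;m)$ by at most $C\sigma(1+\|B\|^2+\Pi_i(z))$.

Compare her best response with the deterministic control $\dot x_i^\pm$. For small $\sigma$, \eqref{eq:trap} gives
\[
c_0\,\E\big[\|z\mp\delta\zeta_i\|^2\mid X_0=x_i(0)\big]\le2\epsilon+C\sigma\le c_0r^2/4.
\]
So the flow $\Psi(m)$ of the best response satisfies $\bd_2(\Psi(m)_t,m^\pm_t)\le r/2+\sigma\sqrt d\le r$, again for small $\sigma$.

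By Lemma \ref{lem:br}(2), $\Psi$ is continuous, and for some $C$ it maps $\mathcal U^\pm$ into
\[
\big\{m\in\mathcal U^\pm:\ M_4(m_t)\le C,\ \bd_2(m_t,m_s)\le C|t-s|^{1/2}\ \ \forall s,t\big\}.
\]
This set is compact and convex, and its topology is induced by the norm $\sup_t\bd_1$. Schauder's theorem gives an equilibrium flow in $\mathcal U^+$ and another in $\mathcal U^-$.

It remains to reach the prescribed noise intensity $\sigma$. Let $\sigma'$ be a small intensity for which the construction works, and put $T=(\sigma'/\sigma)^2$. The change of time $t\mapsto Tt$ turns our game into the game on $[0,T]$ with intensity $\sigma$, the same $F$, and the convex Lagrangian $L(t/T,x,Tv)$. All costs are multiplied by $T$, so the two equilibria persist. \qed

\begin{remark}
The same Lagrangian gives two mild equilibria, in the sense of \cite{GM}, when $\sigma=0$. By \eqref{eq:trap}, the optimal paths against any $m\in\mathcal U^\pm$ lie in the compact sets $\{x_i+z:\ \|z\mp\delta\zeta_i\|\le r,\ \Pi_i(z)\le4\epsilon\}$. Apply the Kakutani--Fan--Glicksberg theorem to $n$-tuples of probability measures on these sets.
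\end{remark}

\subsection{Proof of Theorem \ref{thm:two}(2)}

Apply the proof of Lemma \ref{lem:alg} to the cone generated by the vectors $(k,k+a)$ of both couplings. The separating constant $c$ would be the same for $F$ and $G$. So if the condition in (2) fails, we obtain \eqref{eq:obstruction} with configurations that are each labelled $F$ or $G$.

Let the signal be uniform on the pairs $(s,u)$. We choose the paths $\bx,\boldsymbol\zeta$ of Step 1 to depend on the signal only after time $2/3$, and we take $\boldsymbol\zeta$ very small until then. Afterwards they are chosen as follows.
\begin{itemize}
\item If $s$ is labelled $F$, the paths stay at $(x^s_{i+u},\sqrt3\,z^s_{i+u})$ during most of $[2/3,1]$, and $\boldsymbol\zeta(1)$ is very small.
\item If $s$ is labelled $G$, then $\boldsymbol\zeta$ stays very small until just before time $1$, and the paths end at $(x^s_{i+u},z^s_{i+u})$.
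\end{itemize}
Define $\bar k_i,\bar a_i$ by adding the final term for $G$ to the time integral for $F$, and averaging over the signal. Then \eqref{eq:neg} holds.

In Steps 2--5, a path or a flow now means a family, indexed by the signal, whose members agree on $[0,1/2]$. Norms are maximized over the signal, and $\Theta_i,\Pi_i,\mathcal A_i$ are averaged over it. We add the final cost to $\mathcal A_i$, and we add the term
\[
G(x_i(1)+z_1,m_1)-G(x_i(1),m_1)-D_xG(x_i(1),\bar m_1)\cdot z_1
\]
to $\Theta_i$. To produce its linear part, we add to $\ell_i$ the affine function
\[
-(\partial_t+v\cdot D_x)\big[\chi(t)\,D_xG(x_i(1),\bar m_1)\cdot(x-x_i(t))\big],
\]
where $\chi$ is smooth, vanishes on $[0,2/3]$, and has $\chi(1)=1$.

Two observations allow those steps to go through unchanged. In Step 3, the constant $c$ is the same for all values of the signal, because the paths agree on $(0,1/2]$ and $\zeta_i\neq0$ there. In Step 5, for each realization of $B$ the process $z$ is a family of the required kind, because the control is adapted. The mollified Lagrangian does not depend on the signal on $[0,1/2]$. We obtain two equilibria for $T=1$ and all small $\sigma$. \qed

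\appendix

\section{Uniqueness for the optimal control problem}\label{app}

We prove Lemma \ref{lem:br}. See \cite{FS} for dynamic programming and verification, and \cite{Fr} for interior parabolic regularity.

(1) Condition on $\cF_0$. Put $Y=X-\gamma$, $f(t,y)=F(\gamma_t+y,m_t)$ and $g(y)=G(\gamma_T+y,m_T)$, and define
\[
u(t,y)=-\sigma^2\log\E\exp\Big(-\frac1{\sigma^2}\Big[\int_t^Tf(s,y+\sigma B_{s-t})\,ds+g(y+\sigma B_{T-t})\Big]\Big).
\]
This function is continuous and bounded below, and it has polynomial growth by Jensen's inequality. By the Feynman--Kac formula, it solves $-\partial_tu-\frac{\sigma^2}2\Delta u+\frac12|Du|^2=f$ classically for $t<T$. It\^o's formula and localization give
\[
\cC(\alpha;m)=\E u(0,0)+\frac12\E\int_0^T|\alpha_t+Du(t,Y_t)|^2dt.
\]
The equation $dY=-Du(t,Y)\,dt+\sigma\,dB$ has a locally Lipschitz drift for $t<T$. By Girsanov's theorem and pathwise uniqueness, it has a unique strong solution on $[0,T]$, with the stated law.

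The density of this law is at most $\exp(C(1+\|\gamma\|)^q)$. So the conditional moments of $\|Y\|$ grow polynomially in $\|\gamma\|$. Differentiating the formula for $u$ gives
\[
Du(t,Y_t)=\E\Big[\int_t^TDf(s,Y_s)\,ds+Dg(Y_T)\ \Big|\ \cF_t\Big].
\]
Thus $-Du(t,Y_t)$ is a control, and it is the unique best response.

(2) The running cost has bounded second derivatives in $(x,v)$, is uniformly convex in $v$, and lies between $c|v|^2-C$ and $C(1+|x|^2+|v|^2)$. The final cost is semiconcave and bounded below, with quadratic growth. Since the dynamics are linear, the value function $u$ is uniformly semiconcave in $x$, and $-C\le u\le C(1+|x|^2)$. These facts imply $|Du|\le C(1+|x|)$.

The function $u$ solves a uniformly parabolic Hamilton--Jacobi--Bellman equation, whose Hamiltonian is continuous in $t$ and locally Lipschitz in the other variables. By interior regularity, $u$ is $C^{1,2}$ for $t<T$. The feedback $b(t,x)$ that minimizes $L(t,x,v)+v\cdot Du(t,x)$ is then locally Lipschitz in $x$ for $t<T$, and has linear growth. By It\^o's formula, $\cC(\alpha;m)-\E u(0,X_0)$ is bounded above and below by positive multiples of
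\[
\E\int_0^T|\alpha_t-b(t,X_t)|^2dt.
\]
This gives existence, uniqueness and the moment bounds.

If $m^k\to m$, the moment bounds show that the best responses to $m^k$ form a minimizing sequence for $\cC(\cdot\,;m)$. The last integral therefore tends to zero along this sequence. By Gronwall's lemma and localization, the states converge uniformly in probability, and hence in $L^2$.

The conclusions of (2) also hold with a public signal. Apply the argument on $[T/2,T]$ for each value of the signal. Then apply it on $[0,T/2]$, with the averaged value function as the final cost. \qed

\end{document}
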